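\documentclass[12pt,abstracton]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{A Topological Isomorphism Theorem for Gibbs Measures with Continuous Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gibbs measures up to topological conjugacy when the alphabet $M$ is a compact connected manifold. The main result is an isomorphism theorem. The Gibbs measure of every potential satisfying Bowen's condition is the image of the a priori product measure under a homeomorphism of $M^{\Z}$ which commutes with the shift. The same holds for every quasi-Bernoulli measure with a nondegenerate marginal, and for continuous long-range interactions in Dobrushin's regime. No smoothness is assumed.

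Coexistence of phases rules out such a conjugacy. For a Dyson ferromagnet with spins in $[-1,1]$ we show that the conjugacy exists for all $\beta<\beta_c$ and for no $\beta>\beta_c$. We also deduce that the pressure functional around any Bowen potential is an isometric copy of the pressure functional around zero.
\end{abstract}

\section{Introduction}

Since its introduction in \cite{Ru}, the Ruelle operator has been the basic tool for constructing equilibrium states in dimension one. When the alphabet is a compact metric space $M$ with an a priori probability $p$, the operator of a continuous potential $f$ on $\Omega=M^{\mathbb N}$ is
\[
\mathscr L_f\varphi(x)=\int_M e^{f(ax)}\varphi(ax)\,dp(a).
\]
Taking for $M$ a circle or a sphere gives the XY and Heisenberg chains. The theory for H\"older potentials is developed in \cite{BCLMS,LMMS}. Cioletti, Lopes and Stadlbauer \cite{CLS} treat continuous potentials and give two criteria for the absence of phase transitions. One is Bowen's condition and the other is a high temperature condition of Dobrushin type.

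A uniqueness criterion says that there is only one phase. It is natural to ask whether this phase is the infinite temperature phase in other coordinates. For finite alphabets and measurable changes of coordinates, this is the subject of Ornstein's theory \cite{Or}. Many equilibrium states are isomorphic to Bernoulli shifts \cite{Bo,Wa}; see \cite{Au} for recent work on uniqueness and the Bernoulli property. The isomorphisms can sometimes be made continuous almost everywhere \cite{KS}, and van den Berg and Steif \cite{BS} showed that coexistence of phases obstructs such codings. Continuity everywhere is usually impossible for finite alphabets, because a topological conjugacy between H\"older Gibbs measures preserves the periodic data of the normalized potentials.

For a connected alphabet there is more room. Oxtoby and Ulam \cite{OU} proved that all nondegenerate probabilities on a cube are homeomorphic, and Oxtoby and Prasad \cite{OP} extended this to the Hilbert cube. Their homeomorphisms ignore the shift. In lattice gauge theory, L\"uscher \cite{Lu} used flows to construct \emph{trivializing maps}, which carry the product measure to the interacting one, for smooth actions in finite volume.

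The aim of this paper is to prove an Oxtoby--Ulam theorem which respects the shift, and which is thus a topological counterpart of Ornstein's theorem. Let $M$ be a compact connected manifold. We introduce a class of invariant measures on $M^\Z$, called admissible, and show that \emph{any two of them are mapped onto each other by a homeomorphism commuting with the shift} (Theorem \ref{main}). As a consequence, both uniqueness criteria become isomorphism theorems. The conclusion holds for all quasi-Bernoulli measures with a nondegenerate marginal, hence for all Bowen potentials (Theorem \ref{qB} and Corollary \ref{bowen}), and it holds under Dobrushin's condition (Theorem \ref{dob}). We know of no earlier result of this kind for potentials which are not smooth, even for nearest neighbor potentials on the circle.

The conjugacy class also detects phase transitions. A phase which coexists with another one is never conjugate to the product measure (Proposition \ref{coex}). For a Dyson ferromagnet with continuous spins the conjugacy exists throughout $\beta<\beta_c$, so the topological type changes exactly at the critical point (Theorem \ref{dyson}). Section \ref{appl} also shows that the phase diagram looks the same from every Bowen potential, and that the theorem is false on the one-sided shift. We do not decide the case $\beta=\beta_c$, and we do not treat $\Z^d$ with $d\ge2$.

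The proof follows the outline of Ornstein's theory, with the $\bar d$ distance replaced by an $L^\infty$ transport distance. In this distance every rare event has to be matched, so errors cannot be discarded because they are improbable. The key observation is that, on a connected alphabet, arbitrary errors on a sparse random set of sites can be traded for a small displacement of all the sites (Lemma \ref{stable}). We use this to code one measure approximately onto another (Section \ref{codes}) and to replace the code by a homeomorphism (Section \ref{homeos}). The marker constructions go back to Hedlund \cite{He} and Krieger \cite{Kr}. Isoperimetry for the supremum distance was studied for product measures in \cite{BH}. The final limit is an approximate intertwining in the manner of Elliott \cite{El}.

\section{Preliminaries}

Throughout, $M$ is a compact connected Riemannian manifold of positive dimension, possibly with boundary, and $d$ is its geodesic distance. A probability on $M$ is \emph{nondegenerate} if it has full support, has no atoms and vanishes on $\partial M$. By the Oxtoby--Ulam theorem, any two such measures are related by a homeomorphism of $M$ (see \cite{OU,AP}; in dimension one use distribution functions). The a priori measure $p$ is assumed nondegenerate. Applying a homeomorphism to every coordinate preserves Bowen's and Dobrushin's conditions, so we take $p$ to be the normalized volume. We shall use the Poincar\'e inequality
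\begin{equation}\label{poinM}
\iint|F(a)-F(b)|\,dp(a)\,dp(b)\le C\int|\nabla F|\,dp .
\end{equation}

Fix a smooth triangulation of $M$. Let $\T_n$ be the set of open simplices of top dimension in its $n$-th barycentric subdivision. They cover $p$-almost all of $M$ and their diameters tend to zero. The \emph{$\T_n$-label} of a point is the simplex containing it.

Let $X=M^\Z$, let $\sigma$ be the shift, and let $\Aut(X)$ be the group of homeomorphisms commuting with $\sigma$. Invariant measures on $\Omega$ are identified with their extensions to $X$. Two measures are \emph{conjugate} if one is the image $h\mu$ of the other under some $h\in\Aut(X)$. For continuous maps commuting with $\sigma$ put $\|g-h\|=\sup_xd(g(x)_0,h(x)_0)$. Given such an $h$ and $\eps>0$, there are $R$ and $\delta>0$ such that
\begin{equation}\label{uc}
d(x_j,y_j)\le\delta\ \text{ for }|j-i|\le R
\quad\Longrightarrow\quad d(h(x)_i,h(y)_i)\le\eps .
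\end{equation}

The marginal of $\mu$ on $I\subset\Z$ is $\mu_I$. We write $\alpha\approx_\eta\alpha'$ if $e^{-\eta}\alpha'\le\alpha\le e^\eta\alpha'$. This relation is preserved by mixtures and by applying a Markov kernel to both sides.

Give $M^I$ the distance $\sup_{i\in I}d(x_i,y_i)$, and let $A^\eps$ be the closed $\eps$-neighborhood of $A$. Define $W(\alpha,\alpha')$ as the least $\eps$ for which some coupling of $\alpha$ and $\alpha'$ is carried by pairs at distance at most $\eps$. A random variable in an argument of $W$ stands for its law. The following facts are standard.
\begin{itemize}
\item $W$ satisfies the triangle inequality, and equals the supremum of the distances between finite marginals. A bound on $W$ passes to mixtures, and couplings can be chosen measurably in a parameter.
\item For finite $I$, $W(\alpha,\alpha')\le\eps$ if and only if $\alpha(A)\le\alpha'(A^\eps)$ for all closed $A$ (Strassen \cite{St}).
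\end{itemize}
By \eqref{uc}, each $h\in\Aut(X)$ acts on measures in a $W$-uniformly continuous way.

\begin{lemma}\label{conn}
Let $\alpha$ be a fully supported probability on a compact connected metric space, and let $c>0$ be the infimum of the measures of the open balls of radius $\eps/3$. Then $\alpha(A^\eps)\ge\min\{1,\alpha(A)+c\}$ for every closed $A\ne\emptyset$. Consequently, weak convergence to $\alpha$ implies convergence in $W$.
\end{lemma}

\begin{proof}
If $A^\eps$ is not the whole space, then by connectedness some point is at distance $\eps/2$ from $A$. The ball of radius $\eps/3$ around it lies in $A^\eps\setminus A$. If $\alpha_n\to\alpha$, convergence in the Prokhorov metric gives $\alpha_n(A)\le\min\{1,\alpha(A^\eps)+c\}\le\alpha(A^{2\eps})$ for large $n$, uniformly in $A$.
\end{proof}

A random set $E\subset\Z$ is \emph{$q$-sparse given $Z$} if, conditionally on $Z$, it is stochastically dominated by the set which contains each site independently with probability $q$. It is then $q$-sparse given any function of $Z$. We use three elementary facts; compare \cite{LSS}.
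\begin{itemize}
\item $E$ is $q$-sparse given $Z$ if $\mathbb P(i\in E\mid Z,\,E\cap(-\infty,i))\le q$ for all $i$.
\item If $E$ is $q$-sparse given $Z$, and $E'$ is $q$-sparse given $(Z,E)$, then $E\cup E'$ is $2q$-sparse given $Z$.
\item The $R$-neighborhood of a $q$-sparse set is $(2R+1)q^{1/(2R+1)}$-sparse.
\end{itemize}
For the last one, write the event $i\in E$ as the intersection of $2R+1$ independent events of equal probability, and assign one of them to each site within distance $R$ of $i$.

\section{Admissible Measures and Stability}

Below, $\nabla_i$ is the gradient in the $i$-th coordinate.

\begin{definition}
An invariant probability $\mu$ on $X$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[\rm(A1)] For some $K$, the conditional law of $x_0$ given all other coordinates has a density in $[K^{-1},K]$ with respect to $p$.
\item[\rm(A2)] For some $C$, all finite intervals $I$ and all Lipschitz functions $F$ on $M^I$ satisfy $\mu(|F-\mu(F)|)\le C\sum_{i\in I}\mu(|\nabla_iF|)$.
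\item[\rm(A3)] For every $\eta>0$ there is $r$ such that, for every $N$, there are $R$ and $m$ with the following property. Let $I=[1,n]$ with $n\le N$, and let $J\subset(-\infty,-r]$. Then almost surely the conditional law of $x_I$ given $x_J$ is $\approx_\eta\kappa$, where $\kappa$ is a probability with $W(\kappa,\mu_I)\le\eta$ which is determined by $n$, by the set $J\cap[-R,0]$ and by the $\T_m$-labels of $x$ on that set.
\end{enumerate}
\end{definition}

We call $\kappa$ the \emph{reference law}. Once the parameters are fixed there are finitely many reference laws, and by (A1) each of them is equivalent to $p^I$.

\begin{lemma}\label{iso}
If $\mu$ satisfies {\rm(A1)} and {\rm(A2)}, and $\alpha\approx_\eta\mu_I$, then $W(\alpha,\mu_I)\le C(e^\eta-1)$.
\end{lemma}

\begin{proof}
Put $\eps=C(e^\eta-1)$. Let $A\ne\emptyset$ be closed and let $\varrho$ be the distance to $A$. Since $\varrho$ is $1$-Lipschitz for the supremum distance, $\sum_i|\nabla_i\varrho|\le1$ almost everywhere. Put $a=\mu_I(A)$, $b=\mu_I(\varrho\ge\eps)$ and $s=1-a-b$. Applying (A2) to $\min\{1,\varrho/\eps\}$ gives $\min\{a,b\}\le Cs/\eps$, that is, $s\ge(e^\eta-1)\min\{a,b\}$. If $a\le b$, then $\alpha(A)\le e^\eta a\le a+s$. If $b<a$, then $\alpha(A)\le1-e^{-\eta}(s+b)\le1-b=a+s$. In both cases $\alpha(A)\le\mu_I(A^\eps)$.
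\end{proof}

Admissibility depends on the coordinates. The next notion does not. We say that intervals are \emph{$r$-separated} if at least $r$ sites lie between any two of them.

\begin{definition}
An invariant probability $\nu$ is \emph{stable} if for every $\eps>0$ there are $q,\eta>0$ and $r$ with the following properties.
\begin{enumerate}
\item[\rm(S1)] If $Y$ has law $\nu$, $E$ is $q$-sparse given $Y$, and $Y'=Y$ outside $E$, then $W(Y',\nu)\le\eps$.
\item[\rm(S2)] Let $I_1<\dots<I_k$ be $r$-separated finite intervals, and let $Y$ be a process on their union $U$. If for each $j$ the conditional law of $Y_{I_j}$ given the preceding intervals is $\approx_\eta\nu_{I_j}$, then $W(Y,\nu_U)\le\eps$.
\end{enumerate}
\end{definition}

By compactness, (S2) extends to infinite families of intervals. We use (S1) in the following form:
\begin{equation}\label{repair}
\left.\begin{array}{l}
W(Y,\nu)\le a,\quad E\text{ is $q$-sparse given }Y,\\
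d(Y'_i,Y_i)\le b\ \text{ for }i\notin E
\end{array}\right\}
\ \Longrightarrow\ W(Y',\nu)\le a+b+\eps .
\end{equation}
To see this, take $Y^*$ of law $\nu$ within $a$ of $Y$, conditionally independent of $(E,Y')$ given $Y$. Then $E$ is $q$-sparse given $Y^*$, and (S1) applies to the process equal to $Y'$ on $E$ and to $Y^*$ elsewhere.

\begin{lemma}\label{stable}
If $\mu$ is admissible, then $\mu$ is stable, and so is $\mu\otimes\Leb^\Z$ on $(M\times S^1)^\Z$. Every conjugate of a stable measure is stable.
\end{lemma}

\begin{proof}
We begin with (S1). By (A1) and Lemma \ref{conn} there is $q>0$ such that every conditional law $\alpha$ of one coordinate satisfies
\begin{equation}\label{onesite}
(1-q)\alpha(B)+q\le\alpha(B^\eps)\qquad\text{for all closed }B\ne\emptyset .
\end{equation}
Enlarging $E$, we may assume that it is a Bernoulli set of density $q$ independent of $Y$. Put $S_i=M$ if $i\in E$, and $S_i=\{Y_i\}$ otherwise. For finite $I$ and closed $A\subset M^I$,
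\[
\mathbb P(Y'_I\in A)\le\mathbb P\Big(A\cap\prod_{i\in I}S_i\ne\emptyset\Big).
\]
Now replace the sets $S_i$, one at a time, by the closed balls of radius $\eps$ around $Y_i$. Given $(Y_j,1_E(j))$ for all $j\ne i$, the event on the right says that $S_i$ meets a fixed closed set $B$. By \eqref{onesite} the replacement does not decrease its probability. After the last replacement the event is $Y_I\in A^\eps$. This proves (S1).

Let $\alpha\approx_\eta\kappa$ be a conditional law as in (A3). Choose a kernel which sends $\kappa$ to $\mu_I$ and moves points by at most $\eta$. It sends $\alpha$ to a measure $\approx_\eta\mu_I$, so Lemma \ref{iso} gives
\begin{equation}\label{vwb}
W(\alpha,\mu_I)\le\eta+C(e^\eta-1).
\end{equation}
The bound does not depend on the length of $I$. In the situation of (S2), the conditional law of $Y_{I_j}$ is close to $\mu_{I_j}$ by Lemma \ref{iso}. The conditional law of a $\mu$-sample on $I_j$, given the preceding intervals, is close to $\mu_{I_j}$ by \eqref{vwb}. Coupling the two processes interval by interval proves (S2).

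We have used only (A1), (A2) and \eqref{vwb}. These pass to $\mu\otimes\Leb^\Z$. For (A2), average over the circle coordinates one at a time using \eqref{poinM}, and then apply (A2) for $\mu$.

Finally let $\nu$ be stable and $h\in\Aut(X)$. If $Y$ has law $h\nu$ and $Y'=Y$ outside $E$, then by \eqref{uc} the sequences $h^{-1}Y'$ and $h^{-1}Y$ are close outside a fixed neighborhood of $E$. For small $q$, \eqref{repair} shows that $W(h^{-1}Y',\nu)$ is small, and hence so is $W(Y',h\nu)$. For (S2), take $R,\delta$ as in \eqref{uc}, and take $r,\eta$ for $\nu$ and $\delta$. Let the $I_j$ be $(r+2R)$-separated, with $R$-neighborhoods $I_j^+$. Given $Y$, draw independently for each $j$ a point $z^j$ from $\nu$ conditioned on $h(z)_{I_j}=Y_{I_j}$. The process equal to $z^j$ on $I_j^+$ satisfies the hypothesis of (S2) for $\nu$. So it can be coupled within $\delta$ to a $\nu$-sample $z$, and then $h(z)$ is within $\eps$ of $Y$ on every $I_j$.
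\end{proof}

\section{Block Codes between Nearby Measures}\label{codes}

We first cut $\Z$ into bounded blocks by a random rule of finite range. Fix integers $L\ge r$ and $Q$. Give each site an independent uniform \emph{color} in $\{1,\dots,Q\}$ and an independent uniform \emph{offset} $t_i\in\{0,\dots,L-r\}$. A site is \emph{clean} if no other site within distance $L$ has its color. For $k=1,\dots,Q$ in turn, declare as a \emph{marker} every clean site of color $k$ which has no previously declared marker within distance $L$. Then markers are more than $L$ apart, and every clean site is within $L$ of a marker.

An interval $[i,i')$ between consecutive markers is \emph{regular} if $i'-i\le2L+1$. Its \emph{junction} is $[i+t_i,i+t_i+r)$. Let $E_0$ be the set of sites lying in no regular interval. The \emph{blocks} are the maximal intervals which avoid $E_0$ and the junctions. They are $r$-separated and have length at most $N=4L+2$. The role of each site is determined by the colors and offsets within a bounded distance. We refer to all these data as the \emph{scaffold}.

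Every site of $E_0$ is within $L+1$ of a site which is not clean. It is therefore within $2L+1$ of a site whose color repeats one of the $L$ preceding colors, and such sites form an $(L/Q)$-sparse set. Thus $E_0$ is as sparse as we wish when $Q$ is large.

\begin{lemma}[Gluing]\label{glue}
Let $\mu$ be admissible, let $\nu$ be a stable measure on $\hat M^\Z$, where $\hat M$ is $M$ or $M\times S^1$, and let $\eps,c>0$. The parameters of the scaffold and of {\rm(A3)}, with $\eta\le\eps$, can be chosen so that the following holds.

Let $\varpi:M\to\hat M$ satisfy $p(\varpi^{-1}B)\ge c$ for every ball $B$ of radius $\eps$. For each reference law $\kappa$ on $M^I$, let $\pi_\kappa$ be a Markov kernel sending $\kappa$ to $\nu_I$. Let $x$ have law $\mu$ and be independent of the scaffold. On each block $I$, independently, draw $Y_I$ from $\pi_\kappa(x_I,\cdot)$, where $\kappa$ is the reference law given the blocks to the left of $I$. Outside the blocks put $Y_i=\varpi(x_i)$. Then $W(Y,\nu)\le2\eps$.
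\end{lemma}

\begin{proof}
Take $q,\eta,r$ from the stability of $\nu$, with $\eta\le\eps$ and with $r$ large enough for (A3). Choose $q_1$ so that the $r$-neighborhood of a $q_1$-sparse set is $q/2$-sparse. Put $s=(c/K)^r$ and choose $L$ with $(1-q_1)^{L-r+1}\le s$. Choose $Q$ so that $E_0$ is $q/2$-sparse. Finally take $R,m$ from (A3) for $N=4L+2$.

Condition on the scaffold. Given $x$ and $Y$ on the blocks to the left of $I$, the law of $x_I$ is $\approx_\eta\kappa$, so the law of $Y_I$ is $\approx_\eta\nu_I$. By (S2) there is a process $Y^*$ of conditional law $\nu$ which is within $\eps$ of $Y$ on all blocks. We take it conditionally independent of $x$, given the scaffold and the values of $Y$ on the blocks. Note that $Y^*$ is independent of the scaffold.

Say that a junction $\Gamma$ \emph{fails} if $d(Y_i,Y_i^*)>\eps$ for some $i\in\Gamma$. The construction of $Y^*$ did not read $x_\Gamma$. So, given the scaffold, $Y^*$ and $x$ outside $\Gamma$, the law of $x_\Gamma$ is at least $K^{-r}p^\Gamma$, and $\Gamma$ fails with probability at most $1-s$. Given the colors and $Y^*$, the offsets are still independent and uniform. The left endpoints of the failing junctions are therefore dominated by the following set: independently for each regular interval $[i,i')$, it has no point with probability $s$, and otherwise one uniform point of $[i,i+L-r]$.

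By the choice of $L$ this set is $q_1$-sparse. Indeed, a Bernoulli set of density $q_1$ meets $[i,i+L-r]$ with probability at least $1-s$, and one can select one of its points there uniformly. So the union of $E_0$ and the failing junctions is $q$-sparse given $Y^*$. Outside this union $Y$ is within $\eps$ of $Y^*$, and \eqref{repair} applies.
\end{proof}

The first use of the lemma is to extract independent noise from the fine structure of the spins.

\begin{lemma}\label{noise}
Let $\mu$ be admissible and $\vartheta>0$. There is $w:M\to S^1$, constant on the simplices of some $\T_n$, such that for $x$ of law $\mu$,
\[
W\big((x_i,w(x_i))_{i\in\Z},\ \mu\otimes\Leb^\Z\big)\le\vartheta .
\]
\end{lemma}

\begin{proof}
Subdivide each simplex of $\T_k$ very finely, list the pieces, and let $w_k$ be their cumulative relative measure modulo $1$. Then $\varpi_k=(\id,w_k)$ satisfies $\varpi_kp\to p\otimes\Leb$ weakly. Put $\eps=\vartheta/4$ and $\nu=\mu\otimes\Leb^\Z$. There is $c>0$ such that $\varpi_kp$ gives mass at least $c$ to all balls of radius $\eps$, for all large $k$. Apply Lemma \ref{glue} with these $\eps$ and $c$.

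Each of the finitely many reference laws $\kappa$ has a density, which can be approximated in $L^1$ by continuous ones. Hence its coordinatewise image under $\varpi_k$ tends weakly to $\kappa\otimes\Leb^I$. By Lemma \ref{conn}, for large $k$ this image is within $\eps$ of $\kappa\otimes\Leb^I$, and so within $2\eps$ of $\nu_I$. We can thus choose $\pi_\kappa$ so that $Y$ is within $2\eps$ of $(\varpi_k(x_i))_i$. Since $W(Y,\nu)\le2\eps$, the lemma follows.
\end{proof}

A \emph{simple code} is a map $F:\T_n^{[-R,R]}\to M$. It acts on almost every $x\in X$ as a sliding block code, by reading the labels of $x_{i-R},\dots,x_{i+R}$ to produce $F(x)_i$. Its \emph{displacement} is the supremum of $d(F(s),a)$ over all words $s$ and all $a\in s_0$.

\begin{proposition}\label{code}
Let $\mu$ be admissible and $\nu$ stable on $X$, with $W(\mu,\nu)<\delta$. For every $\tau>0$ there is a simple code $F$ of displacement at most $2\delta$ such that $W(F\mu,\nu)\le\tau$.
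\end{proposition}

\begin{proof}
Let $\eps=\min\{\delta/3,\tau/4\}$ and apply Lemma \ref{glue} with $\varpi=\id$. Increase $m$ so that the simplices of $\T_m$ have diameter at most $\eps$, and write $\ell(x)$ for the sequence of $\T_m$-labels. For each reference law $\kappa$, choose a coupling $(Z,Z')$ of $\kappa$ and $\nu_I$ within distance $\delta+\eps$. Let $\pi_\kappa(x_I,\cdot)$ be the law of $Z'$ given that $Z$ has the same labels as $x_I$.

Let $\bar Y$ be obtained from the resulting process $Y$ by moving every coordinate to the center of its simplex. Then $W(\bar Y,\nu)\le3\eps$. Moreover $d(\bar Y_i,x_i)\le\delta+3\eps\le2\delta$, for every possible value of the labels and of the random choices.

The values of $\bar Y$ on a block are drawn from one of finitely many distributions on finite sets, and the draw can use a random variable attached to the left endpoint of the block. Therefore $\bar Y=F_0(\ell(x),\xi)$, where $F_0$ is a sliding block code and $\xi$ is a finite-valued i.i.d.\ sequence independent of $x$. We may write $\xi_i=\xi(U_i)$, where the $U_i$ are uniform on $S^1$ and $\xi$ is constant on each of finitely many arcs. With $w$ as in Lemma \ref{noise}, put
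\[
F(x)=F_0\big(\ell(x),(\xi(w(x_i)))_i\big).
\]
This is a simple code of displacement at most $2\delta$.

Couple $(x,w(x))$ within $\vartheta$ to a pair $(x',U)$ of law $\mu\otimes\Leb^\Z$. Let $E$ be the set of sites where $x'_i$ is within $\vartheta$ of the boundary of its simplex, or $U_i$ is within $\vartheta$ of an endpoint of its arc. Outside a fixed neighborhood of $E$ we have $F(x)=F_0(\ell(x'),\xi(U))$. Given its label $a$ and all other coordinates, $x'_i$ has density at most $K^2/p(a)$. So $E$ is as sparse as we wish given $(\ell(x'),\xi(U))$, if $\vartheta$ is small. Now \eqref{repair} gives $W(F\mu,\nu)\le4\eps$.
\end{proof}

\section{From Block Codes to Homeomorphisms}\label{homeos}

A simple code is neither continuous nor injective. We now imitate it by an element of $\Aut(X)$. Each spin first records its neighborhood in its fine position. It then travels to its destination, guided by the records of its neighbors.

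\begin{proposition}\label{real}
There is a constant $C_M$ with the following property. Let $\mu$ satisfy {\rm(A1)}, let $\nu$ be stable, and let $F$ be a simple code of displacement at most $\delta$ with $W(F\mu,\nu)\le\tau$, where $\delta,\tau>0$. Then there is $g\in\Aut(X)$ with $\|g-\id\|\le C_M\delta$ and $W(g\mu,\nu)\le2\tau$.
\end{proposition}

\begin{proof}
Let $\eps=\min\{\delta,\tau/4\}$, and let $F$ read $\T_m$-labels in a window $[-R,R]$ with $R\ge2$. Take $n\ge m$ so that the simplices of $\T_n$ have diameter at most $\eps$, and regard $F$ as a function on $\Sigma=\T_n^{[-R,R]}$. Write $s(i)\in\Sigma$ for the word of $x$ centered at $i$. Call a word $s$ \emph{proper} if $s_{-1}\ne s_{-2}$ and $s_{-1}\ne s_1$.

If $s(i)$ is not proper, then $i$ is adjacent to a site whose $\T_n$-label repeats one of the two preceding labels. Given all $\T_m$-labels and the preceding coordinates, such a repetition has probability at most $2K^2\max_{a\in\T_n}p(a)/\min_{b\in\T_m}p(b)$. We fix $n$ so large that the improper sites are sparse enough, given $F(x)$, for \eqref{repair} with our $\eps$.

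Choose $2|\Sigma|$ distinct interior points $u_s,v_s$, with $u_s\in s_0$ and $d(v_s,F(s))\le\eps$. Put $Y_i=v_{s(i)}$ if $s(i)$ is proper, and $Y_i=u_{s(i)}$ otherwise. By \eqref{repair},
\begin{equation}\label{Y}
W(Y,\nu)\le\tau+2\eps .
\end{equation}

\emph{Travelling.} Consider the open balls of radius $3\delta$ around a maximal $\delta$-separated set. By comparison of volumes, they split into at most $C_0=C_0(M)$ families of pairwise disjoint balls. For each $s$, one of these balls contains both $u_s$ and $v_s$. Choose a smooth flow $\gamma_s^t$, compactly supported in that ball minus $\partial M$, with $\gamma_s^1(u_s)=v_s$. Choose continuous functions $\zeta_s:M\to[0,1]$ with pairwise disjoint supports, such that $\zeta_s=1$ near $u_s$ and near $v_s$. Let $V_s$ be a neighborhood of $u_s$ such that $V_s$ and $\gamma^1_sV_s$ have diameter at most $\eps$ and lie in $\{\zeta_s=1\}$.

Let $\Sigma_t(s)$ be the set of words $s'$ with $s'_k=s_{k+t}$ whenever $|k|,|k+t|\le R$. For proper $s$ define
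\[
\theta_s(x)=\prod_{t\in\{\pm1,\pm2\}}\ \sum_{s'\in\Sigma_t(s)}\zeta_{s'}(x_t),
\qquad
g_s(x)_i=\gamma_s^{\theta_s(\sigma^ix)}(x_i).
\]
Call $i$ \emph{active} if $\theta_s(\sigma^ix)>0$. If $i$ and $i+1$ were both active, then $x_{i-1}$ would lie in the support of some $\zeta_{s'}$ with $s'_0=s_{-1}$ and $s'_0=s_{-2}$. If $i$ and $i+2$ were both active, looking at $x_{i+1}$ would give $s_1=s_{-1}$. Since $s$ is proper, active sites are more than $2$ apart, for every $x\in X$.

It follows that $g_s$ preserves each function $\theta_s\circ\sigma^i$. Indeed, the four neighbors of an active site do not move, so its value is unchanged. An inactive site can become active only if one of its neighbors moves, and that neighbor stays active, which is impossible. The same argument applies with the flow reversed, and the reversed map is the inverse of $g_s$. So $g_s\in\Aut(X)$.

\emph{Recording.} In the affine coordinates of each $a\in\T_n$, choose a compact convex \emph{core} $C_a$ containing all $u_s$ with $s_0=a$. We shall take it to have almost the full measure of $a$. Choose an open convex $B_a\supset C_a$, relatively compact in $a$. Choose a continuous $\chi_a:M\to[0,1]$ supported in $a$ and equal to $1$ on $B_a$. Let $\phi_s^t$ be the flow of the field $y\mapsto b_{s_0}(y)(u_s-y)$, where $b_a\ge0$ is smooth and positive exactly on $B_a$. Fix $T$ such that $\phi_s^TC_{s_0}\subset V_s$ for all $s$.

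For each $x$ and $i$, the product $\chi_{s,i}(x)=\prod_{|j|\le R}\chi_{s_j}(x_{i+j})$ is positive for at most one word $s$. Put $g_0(x)_i=\phi_s^{T\chi_{s,i}(x)}(x_i)$ for that word, and $g_0(x)_i=x_i$ if there is none. This map is continuous and preserves every $\chi_a(x_i)$. It is inverted by reversing the flows, so $g_0\in\Aut(X)$.

\emph{The composition.} Let $g$ consist of $g_0$ followed by all the $g_s$ with $s$ proper, taken one family of balls after another. The map $g_0$ keeps every coordinate in its simplex. The maps of one family preserve each ball of that family and fix all other points. Hence $\|g-\id\|\le\eps+6C_0\delta$.

Suppose that all $x_j$ with $|j-i|\le R+2|\Sigma|$ lie in cores. After $g_0$, each coordinate $j$ within $2|\Sigma|$ of $i$ lies in $V_{s(j)}$. Whenever the four neighbors $k$ of a site $j$ lie in $V_{s(k)}\cup\gamma^1_{s(k)}V_{s(k)}$, the function $\theta_s$ at $j$ equals $1$ if $s=s(j)$ and $0$ otherwise. This is because the words at $j-1$ and $j+1$ determine $s(j)$. By induction over the maps $g_s$, losing two sites on each side at each step, coordinate $i$ ends in $\gamma^1_{s(i)}V_{s(i)}$ if $s(i)$ is proper and in $V_{s(i)}$ otherwise. Thus $d(g(x)_i,Y_i)\le\eps$.

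The number $R+2|\Sigma|$ does not depend on the cores. By (A1), if the cores are large enough, the set of sites outside the cores is as sparse as we wish given the $\T_n$-labels, and hence given $Y$. Now \eqref{repair} and \eqref{Y} give $W(g\mu,\nu)\le\tau+4\eps$.
\end{proof}

\section{The Isomorphism Theorem}

\begin{theorem}\label{main}
If $\mu$ and $\nu$ are admissible, there is $H\in\Aut(X)$ with $H\mu=\nu$. For any $\delta>W(\mu,\nu)$ one can take $\|H-\id\|\le C'_M\delta$, where $C'_M$ depends only on $M$.
\end{theorem}

\begin{proof}
Put $C=2C_M$. Let $\mu_n=\mu$ for even $n$ and $\mu_n=\nu$ for odd $n$. We construct $a_n\in\Aut(X)$ and $\delta_{n+1}>0$ with
\[
W(a_n\mu_n,\mu_{n+1})<\delta_{n+1},
\]
starting from $a_0=\id$ and $\delta_1=\delta$. Given $a_n$, first choose $\delta_{n+2}\le2^{-n}\delta$ so that $\|g-\id\|\le C\delta_{n+2}$ implies $\|a_ng-a_n\|\le2^{-n}\delta$.

The measure $\mu_{n+1}$ is admissible, and $a_n\mu_n$ is stable by Lemma \ref{stable}. Propositions \ref{code} and \ref{real} give $g_{n+1}\in\Aut(X)$ with $\|g_{n+1}-\id\|\le C\delta_{n+1}$ and with $W(g_{n+1}\mu_{n+1},a_n\mu_n)$ as small as we wish. We make it so small that $a_{n+1}=a_n^{-1}g_{n+1}$ satisfies $W(a_{n+1}\mu_{n+1},\mu_n)<\delta_{n+2}$. Since $\mu_n=\mu_{n+2}$, this completes the induction.

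We have $a_{n+2}=g_{n+1}^{-1}a_ng_{n+2}$, and therefore
\[
\|a_{n+2}-a_n\|\le C\delta_{n+1}+2^{-n}\delta .
\]
So the even terms converge uniformly to a continuous map $H$ and the odd terms to a continuous map $H'$. Both commute with $\sigma$, and $\|H-\id\|\le C'_M\delta$. Since $a_na_{n+1}=g_{n+1}\to\id$ along both parities, $HH'=H'H=\id$. Finally, $a_{2n}\mu\to\nu$ weakly, so $H\mu=\nu$.
\end{proof}

\subsection{Bowen's Condition}

An invariant measure $\mu$ is \emph{quasi-Bernoulli} if there is $B$ such that $\mu_{I\cup J}\approx_B\mu_I\otimes\mu_J$ for all adjacent finite intervals $I,J$. The same relation then holds for adjacent half-lines.

\begin{theorem}\label{qB}
Every quasi-Bernoulli measure on $X$ with a nondegenerate one-site marginal is conjugate to $p^\Z$.
\end{theorem}

\begin{proof}
By the Oxtoby--Ulam theorem we may assume that the marginal is $p$. We show that $\mu$ is admissible. This covers $p^\Z$ itself, so Theorem \ref{main} then applies. Property (A1) follows from $\mu\approx_{2B}\mu_{(-\infty,0)}\otimes p\otimes\mu_{(0,\infty)}$.

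For (A2), let $x,x'$ be independent with law $\mu_I$, and let $z^i=(x'_{\le i},x_{>i})$. Then
\[
\mu(|F-\mu(F)|)\le\E|F(x)-F(x')|\le\sum_{i\in I}\E|F(z^i)-F(z^{i-1})|.
\]
The law of $(x'_{<i},x'_i,x_i,x_{>i})$ is at most $e^{2B}$ times the product of its four marginals. By \eqref{poinM}, the $i$-th term is at most a constant times the integral of $|\nabla_iF|$ against $\mu_{I\cap(-\infty,i)}\otimes p\otimes\mu_{I\cap(i,\infty)}$. This measure is at most $e^{2B}\mu_I$.

For (A3) we use a theorem of Bradley \cite{Br83}; see also \cite[Sections 2.5 and 4]{Br05}. It states that if the joint law of the past and the future of a stationary process is bounded above and below by constant multiples of the product law, then the process is $\psi$-mixing. That is, the constants tend to $1$ as a growing gap is left between past and future. So (A3) holds with $\kappa=\mu_I$.
\end{proof}

Write $S_nf=\sum_{j<n}f\circ\sigma^j$. A continuous potential $f$ on $\Omega$ satisfies \emph{Bowen's condition} if there is $D$ such that $|S_nf(x)-S_nf(y)|\le D$ whenever $x$ and $y$ agree in their first $n$ coordinates. This includes the H\"older and Walters classes.

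Let $\nu_f$ be an eigenprobability of $\mathscr L_f^*$, with eigenvalue $\lambda_f$. The density of $\sigma^n\nu_f$ with respect to $\nu_f$ is $\lambda_f^{-n}\mathscr L_f^n1$, which lies in $[e^{-D},e^D]$, as observed in \cite{CLS}. A Ces\`aro limit gives an invariant probability $\mu_f\approx_D\nu_f$, the \emph{Gibbs measure} of $f$.

\begin{corollary}\label{bowen}
If $f$ satisfies Bowen's condition, then $\mu_f$ is conjugate to $p^\Z$.
\end{corollary}

\begin{proof}
The marginal of $\nu_f$ on $n$ coordinates has density $w\mapsto\lambda_f^{-n}\int e^{S_nf(wy)}d\nu_f(y)$. So the corresponding density $\rho_n$ of $\mu_f$ satisfies
\begin{equation}\label{gibbs}
e^{-2D}\le\frac{\rho_n(w)}{\lambda_f^{-n}e^{S_nf(wy)}}\le e^{2D}\qquad\text{for every }y\in\Omega .
\end{equation}
Since $S_{n+k}f(ww'y)=S_nf(ww'y)+S_kf(w'y)$, the measure $\mu_f$ is quasi-Bernoulli. Its one-site marginal is equivalent to $p$.
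\end{proof}

\subsection{Dobrushin's Condition}

An \emph{interaction} is a translation covariant family of continuous functions $\Phi_\Lambda$ of $x_\Lambda$, indexed by the finite sets $\Lambda\subset\Z$, with $\sum_{\Lambda\ni0}\|\Phi_\Lambda\|_\infty<\infty$. For finite $V$ and a boundary condition $\omega$, put $H_V^\omega(x_V)=\sum_{\Lambda\cap V\ne\emptyset}\Phi_\Lambda(x_V\omega_{V^c})$. The DLR measures are those whose conditional laws are $\gamma_V^\omega\propto e^{H_V^\omega}p^V$. An \emph{interpolated measure} is a probability
\[
\alpha\propto\exp\big((1-t)H_V^\omega+tH_V^{\omega'}\big)\,p^V,\qquad0\le t\le1 .
\]

\begin{proposition}\label{crit}
Suppose that there are $C$ and a function $e(k)\downarrow0$ such that, for every interpolated measure $\alpha$ and every Lipschitz $F$,
\begin{align}
\alpha(|F-\alpha(F)|)&\le C\sum_{j\in V}\alpha(|\nabla_jF|),\label{c1}\\
|\Cov_\alpha(F,H_V^{\omega'}-H_V^\omega)|&\le\sum_{j\in V}e(\dist(j,S))\,\alpha(|\nabla_jF|),\label{c2}
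\end{align}
where $S=\{k\notin V:\omega_k\ne\omega'_k\}$. Then $\Phi$ has a unique DLR measure, and it is admissible.
\end{proposition}

\begin{proof}
Let $I\subset V$ be at distance at least $r$ from $S$, and put $v=e(r)$. We claim that the marginals on $I$ of $\gamma_V^\omega$ and $\gamma_V^{\omega'}$ are within $v$ in $W$. Let $\varrho$ be the distance to a closed set $A\subset M^I$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\vartheta,\infty)$. The function $F_t=\chi(\varrho-vt)$ satisfies $\partial_tF_t\ge v\sum_j|\nabla_jF_t|$ almost everywhere. If $\alpha_t$ is the interpolated measure at time $t$, then by \eqref{c2}
\[
\frac d{dt}\alpha_t(F_t)=\alpha_t(\partial_tF_t)+\Cov_{\alpha_t}(F_t,H_V^{\omega'}-H_V^\omega)\ge0 .
\]
Thus $\alpha_0(A)\le\alpha_1(A^{v+\vartheta})$ for all $\vartheta>0$, which proves the claim.

Freeze the spins of a set $J\subset\Z$ to the values $\omega$. Applying the claim with $V=[-k,k]\setminus J$ and $k\to\infty$ shows that the frozen system has a unique DLR measure $\mu^{J,\omega}$. In particular $\mu=\mu^\emptyset$ is unique and invariant, and $\mu^{J,\omega}$ is a version of its conditional law given $x_J=\omega$. Property (A1) follows from the summability of $\Phi$.

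Let $I$ be a finite interval disjoint from $J$. The density of $\mu^{J,\omega}_I$ at $a$ is the average, over the boundary condition, of the density of $\gamma_I$ at $a$. The latter is a positive continuous function of $a$ and of the boundary condition. For the same reason, the marginal densities of $\gamma_V^\omega$ on $I$ converge boundedly to that of $\mu$ as $V\uparrow\Z$. So \eqref{c1} gives (A2).

Now let $I=[1,n]$ and $J\subset(-\infty,-r]$. Both $\mu^{J,\omega}$ and $\mu$ are mixtures of the kernels $\gamma_{[-k,k]\setminus J}$, so the claim gives $W(\mu_I^{J,\omega},\mu_I)\le e(r)$. The pairs $(J,\omega)$ form the compact space $(M\sqcup\{*\})^{(-\infty,-r]}$. By uniqueness and continuity of the kernels, $\mu^{J,\omega}$ depends weakly continuously on $(J,\omega)$. Hence the logarithm of the density of $\mu_I^{J,\omega}$ is uniformly continuous in $(J,\omega,a)$. For large $R$ and $m$ it varies by at most $\eta$ among pairs which have the same trace on $[-R,0]$ and the same $\T_m$-labels there. Taking one representative of each such class as reference law proves (A3).
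\end{proof}

\begin{theorem}\label{dob}
If $\sum_{\Lambda\ni0}(|\Lambda|-1)\|\Phi_\Lambda\|_\infty<1$, then the DLR measure of $\Phi$ is conjugate to $p^\Z$.
\end{theorem}

\begin{proof}
Lemma \ref{appD} in the Appendix gives \eqref{c1} and \eqref{c2}. Apply Proposition \ref{crit} and Theorem \ref{main}.
\end{proof}

\section{Applications}\label{appl}

\subsubsection*{Phase Transitions and the Dyson Model}

The next argument is that of van den Berg and Steif \cite{BS}.

\begin{proposition}\label{coex}
If an interaction has two distinct invariant DLR measures $\mu$ and $\mu'$, then neither is conjugate to $p^\Z$.
\end{proposition}

\begin{proof}
Choose a continuous local function $\varphi$ with $\mu(\varphi)=0$ and $\mu'(\varphi)=2$. The events $A_n=\{S_n\varphi\ge n\}$ have $\mu'$-measure bounded below. On intervals of length $n$, the marginals of two DLR measures agree up to a factor $e^{o(n)}$. Hence $\mu(A_n)\ge e^{-o(n)}$. If $\mu=Hp^\Z$, we can approximate $\varphi\circ H$ uniformly by a local function, and Hoeffding's inequality shows that $\mu(A_n)$ decays exponentially. This is a contradiction.
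\end{proof}

Consider the XY or Heisenberg chain with $\Phi_{\{i,j\}}=\beta|i-j|^{-\alpha}\,x_i\cdot x_j$. For $\alpha>2$ its potential satisfies Bowen's condition, so the Gibbs measure is conjugate to $p^\Z$ at every temperature. For $1<\alpha\le2$ this holds when $2\beta\zeta(\alpha)<1$, by Theorem \ref{dob}. For $1<\alpha<2$ it fails at large $\beta$, where phases coexist \cite{FILS}.

For scalar spins we can locate the threshold. Let $M=[-1,1]$ with uniform $p$. Let $J(n)=J(-n)\ge0$ be summable over $n\ne0$, and consider the potential
\begin{equation}\label{ferro}
f(x)=\frac\beta2\sum_{n\ge1}J(n)(x_1+x_{1+n})^2 .
\end{equation}
For spins $\pm1$ and $J(n)=|n|^{-\alpha}$ this is the Dyson potential plus a constant. Put $J(0)=\sum_{n\ne0}J(n)$ and $A_{ij}=J(i-j)$. The matrix $A$ is positive semidefinite, and \eqref{ferro} corresponds to the interaction with formal Hamiltonian $\frac\beta2\,x\cdot Ax$.

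Let $G_\beta(i-j)$ be the limit as $V\uparrow\Z$ of the mean of $x_ix_j$ under the weight $\exp(\frac\beta2x_V\cdot Ax_V)$. Let $\beta_c$ be the supremum of those $\beta$ for which $G_\beta$ is summable. A uniform spin can be written as $\sum_{k\ge1}2^{-k}\tau_k$ with independent signs $\tau_k$, so the model is in the Griffiths--Simon class. If $J(n)=|n|^{-\alpha}$ with $1<\alpha\le2$, then $\beta_c<\infty$, by Griffiths' inequalities and the phase transition of the Ising chain \cite{Dy,FS}.

\begin{theorem}\label{dyson}
For $0\le\beta<\beta_c$, the model \eqref{ferro} has a unique DLR measure, and it is conjugate to $p^\Z$. For $\beta>\beta_c$, no invariant DLR measure is conjugate to $p^\Z$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{appF}, Proposition \ref{crit} and Theorem \ref{main}. For the second we use the sharpness theorem of Aizenman, Barsky and Fern\'andez \cite{ABF}. For a translation invariant summable ferromagnet with a fixed single-spin measure in the Griffiths--Simon class, it says that infinite susceptibility at $\beta'$ implies spontaneous magnetization at every $\beta>\beta'$. Apply it with $\beta_c<\beta'<\beta$ and the single-spin weight $e^{\beta'J(0)x^2/2}$. By Griffiths' inequalities, raising $\beta'$ to $\beta$ in this weight does not decrease the magnetization. So the plus and minus states differ, and Proposition \ref{coex} applies.
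\end{proof}

\subsubsection*{Homogeneity of the Phase Diagram}

For $\varphi\in C(X)$ let $P(\varphi)=\lim_n\frac1n\log\int e^{S_n\varphi}dp^\Z$. For one-sided potentials this is the pressure $\log\lambda_\varphi$ of \cite{CLS}. The equilibrium states of $\varphi$ are the tangent functionals to $P$ at $\varphi$.

\begin{corollary}
If $f$ satisfies Bowen's condition, there is $H\in\Aut(X)$ such that
\[
P(f+\varphi)=P(f)+P(\varphi\circ H)\qquad\text{for all }\varphi\in C(X).
\]
In particular, $H$ maps the equilibrium states of $\varphi\circ H$ bijectively onto those of $f+\varphi$.
\end{corollary}

\begin{proof}
For local $\varphi$, \eqref{gibbs} gives $\lim_n\frac1n\log\int e^{S_n\varphi}d\mu_f=P(f+\varphi)-P(f)$. Both sides are Lipschitz in $\varphi$, so this holds on all of $C(X)$. Now take $H$ with $Hp^\Z=\mu_f$.
\end{proof}

Thus every phase transition which occurs in a continuous perturbation of $f$ also occurs in a perturbation of zero of the same norm, and conversely.

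\subsubsection*{Failure on the One-Sided Shift}

\begin{proposition}
There is a smooth potential $f(x_1,x_2)$ such that no homeomorphism of $\Omega$ commuting with $\sigma$ maps $p^{\mathbb N}$ to $\mu_f$.
\end{proposition}

\begin{proof}
Take disjoint closed balls $U,U'\subset M$. Choose a smooth positive transition density $k(a,b)$, from $b$ to $a$, which stays in each of $U$ and $U'$ with probability at least $2/3$. Put $f=\log k(x_1,x_2)$, and suppose that $H$ is such a homeomorphism. Then $\mathscr L_0(\varphi\circ H)=(\mathscr L_f\varphi)\circ H$ for continuous $\varphi$, since both sides are continuous versions of the same conditional expectation.

Hence, if $H(x)_1\in U$ and $H(x')_1\in U'$, the set of $a$ with $H(ax)_1\in U$ and $H(ax')_1\in U'$ has $p$-measure at least $1/3$. Iterating, we find points which agree in arbitrarily many initial coordinates and whose images start in $U$ and $U'$. This contradicts the uniform continuity of $H$.
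\end{proof}

\section{Appendix}

Here we adapt two known methods to obtain the estimates \eqref{c1} and \eqref{c2}. The first is Dobrushin's contraction argument \cite[Chapter 8]{Ge}. We write $E_i$ for the conditional expectation given all coordinates but the $i$-th, and $\delta_i(s)$ for the maximal oscillation of $s$ in that coordinate.

\begin{lemma}\label{appD}
Under the hypothesis of Theorem \ref{dob}, the estimates \eqref{c1} and \eqref{c2} hold.
\end{lemma}

\begin{proof}
Put $c_{ij}=\sum_{\Lambda\ni i,j}\|\Phi_\Lambda\|_\infty$ for $i\ne j$, and $c_{ii}=0$. The row sums of $c$ are less than $1$, so $\sum_{k\ge0}c^k$ is convolution by a summable sequence $a$. Under an interpolated measure $\alpha$, changing $x_j$ changes the conditional law at $i$ by at most $c_{ij}$ in total variation \cite[Proposition 8.8]{Ge}. Hence $\delta_i(E_is)=0$ and $\delta_j(E_is)\le\delta_j(s)+c_{ij}\delta_i(s)$.

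Let $T=|V|^{-1}\sum_iE_i$. For bounded $s$, these inequalities show that the series $u=|V|^{-1}\sum_{k\ge0}T^k(s-\alpha(s))$ converges uniformly, and that
\[
s-\alpha(s)=\sum_j(u-E_ju),\qquad\delta_j(u)\le\sum_ia(i-j)\,\delta_i(s).
\]
The single-site conditional densities are uniformly bounded above and below. So \eqref{poinM} gives
\[
|\Cov_\alpha(F,s)|=\Big|\sum_j\alpha\big((F-E_jF)(u-E_ju)\big)\Big|
\le C\sum_{i,j}\delta_i(s)\,a(i-j)\,\alpha(|\nabla_jF|).
\]
Taking for $s$ the sign of $F-\alpha(F)$ gives \eqref{c1}. For $s=H_V^{\omega'}-H_V^\omega$ we have $\delta_i(s)\le4\sum_{\Lambda\ni i,\,\Lambda\cap S\ne\emptyset}\|\Phi_\Lambda\|_\infty$. This is bounded and tends to zero as $\dist(i,S)\to\infty$. Since $a$ is summable, \eqref{c2} follows.
\end{proof}

The second method combines Eldan's stochastic localization \cite{Eld} with an inequality of Ding, Song and Sun \cite{DSS}. Bauerschmidt and Dagallier \cite{BD} used a closely related combination to prove log-Sobolev inequalities.

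\begin{lemma}\label{appF}
For the model \eqref{ferro} with $\beta<\beta_c$, the estimates \eqref{c1} and \eqref{c2} hold.
\end{lemma}

\begin{proof}
Restrict $A$ to $V$, and let $\alpha_{b,h}\propto\exp(\frac b2x\cdot Ax+h\cdot x)\,p^V$. Every interpolated measure $\alpha$ has the form $\alpha_{\beta,h}$. By \cite[Corollary 1.3 and Remark 1.5]{DSS}, for ferromagnets in the Griffiths--Simon class the covariance of two spins in any external field is at most its value in zero field. Together with the FKG and Griffiths inequalities, this gives
\[
0\le\Cov_{\alpha_{b,h}}(x_i,x_j)\le G_\beta(i-j)\qquad\text{for }0\le b\le\beta\text{ and all }h .
\]

Let $Z$ have law $\alpha$, and let $Y_t=tA^{1/2}Z+B_t$ with $B$ an independent Brownian motion. The conditional law of $Z$ given $Y_{[0,t]}$ is $\alpha_t=\alpha_{\beta-t,\,h+A^{1/2}Y_t}$. The process $\alpha_t(F)$ is a martingale with differential $\Cov_t(F,x)\cdot A^{1/2}d\tilde B_t$, where $\tilde B$ is a Brownian motion and $\Cov_t$ refers to $\alpha_t$. By It\^o's formula, for bounded $s$ and $t\le\beta$,
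\begin{equation}\label{ito}
\Cov_t(F,s)=\E\Big[\Cov_\beta(F,s)+\int_t^\beta\Cov_u(F,x)\cdot A\,\Cov_u(x,s)\,du\ \Big|\ Y_{[0,t]}\Big].
\end{equation}

The measure $\alpha_\beta$ is a product of measures with monotone densities on $[-1,1]$. If such a density $\rho$ has distribution function $\Theta$, then $\min\{\Theta,1-\Theta\}\le2\rho$. It follows that $\alpha_\beta(|F-E_iF|)\le4\alpha_\beta(|\nabla_iF|)$.

Put $q_i(t)=\E|\Cov_t(F,x_i)|$. Since $\E\alpha_\beta=\alpha$, taking $s=x_i$ in \eqref{ito} gives
\[
q_i(t)\le4\alpha(|\nabla_iF|)+\int_t^\beta\sum_k(G_\beta*J)(i-k)\,q_k(u)\,du .
\]
By Gronwall's lemma, $q_i(t)\le4\sum_ja(i-j)\,\alpha(|\nabla_jF|)$, where $a$ is the convolution exponential of $\beta\,G_\beta*J$. It is summable because $\beta<\beta_c$.

Up to a constant, $H_V^{\omega'}-H_V^\omega=\sum_ib_ix_i$ with $|b_i|\le2\beta\sum_{k\in S}J(i-k)$. So the bound on $q_i(0)$ gives \eqref{c2}. Finally, if $|s|\le1$ then $|\Cov_u(x_k,s)|\le1$, and \eqref{ito} gives
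\[
|\Cov_\alpha(F,s)|\le4\sum_i\alpha(|\nabla_iF|)+2J(0)\int_0^\beta\sum_kq_k(u)\,du .
\]
Taking for $s$ the sign of $F-\alpha(F)$ proves \eqref{c1}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} M. Aizenman, D. Barsky, R. Fern\'andez, The phase transition in a general class of Ising-type models is sharp, J. Stat. Phys. 47 (1987).
\bibitem{AP} S. Alpern, V. Prasad, \emph{Typical Dynamics of Volume Preserving Homeomorphisms}, Cambridge Univ. Press, 2000.
\bibitem{Au} T. Austin, Bernoullicity of unique equilibrium measures and differentiability of the pressure, arXiv:2611.37709.
\bibitem{BCLMS} A. Baraviera, L. Cioletti, A. Lopes, J. Mohr, R. Souza, On the general one-dimensional XY model: positive and zero temperature, selection and non-selection, Rev. Math. Phys. 23 (2011).
\bibitem{BD} R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for near critical Ising models, arXiv:2202.02301.
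\bibitem{BS} J. van den Berg, J. Steif, On the existence and nonexistence of finitary codings for a class of random fields, Ann. Probab. 27 (1999).
\bibitem{BH} S. Bobkov, C. Houdr\'e, Weak dimension-free concentration of measure, Bernoulli 6 (2000).
\bibitem{Bo} R. Bowen, Bernoulli equilibrium states for Axiom A diffeomorphisms, Math. Systems Theory 8 (1974/75).
\bibitem{Br83} R. Bradley, On the $\psi$-mixing condition for stationary random sequences, Trans. Amer. Math. Soc. 276 (1983).
\bibitem{Br05} R. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, Probab. Surv. 2 (2005).
\bibitem{CLS} L. Cioletti, A. Lopes, M. Stadlbauer, Ruelle operator for continuous potentials and DLR-Gibbs measures, Discrete Contin. Dyn. Syst. 40 (2020).
\bibitem{DSS} J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, arXiv:2107.09243.
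\bibitem{Dy} F. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, Comm. Math. Phys. 12 (1969).
\bibitem{Eld} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal. 23 (2013).
\bibitem{El} G. Elliott, On the classification of $C^*$-algebras of real rank zero, J. Reine Angew. Math. 443 (1993).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. Lieb, B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978).
\bibitem{FS} J. Fr\"ohlich, T. Spencer, The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy, Comm. Math. Phys. 84 (1982).
\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, 2011.
\bibitem{He} G. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, Math. Systems Theory 3 (1969).
\bibitem{KS} M. Keane, M. Smorodinsky, Bernoulli schemes of the same entropy are finitarily isomorphic, Ann. of Math. 109 (1979).
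\bibitem{Kr} W. Krieger, On the subsystems of topological Markov chains, Ergodic Theory Dynam. Systems 2 (1982).
\bibitem{LSS} T. Liggett, R. Schonmann, A. Stacey, Domination by product measures, Ann. Probab. 25 (1997).
\bibitem{LMMS} A. Lopes, J. Mengue, J. Mohr, R. Souza, Entropy and variational principle for one-dimensional lattice systems with a general a priori probability, Ergodic Theory Dynam. Systems 35 (2015).
\bibitem{Lu} M. L\"uscher, Trivializing maps, the Wilson flow and the HMC algorithm, Comm. Math. Phys. 293 (2010).
\bibitem{Or} D. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale Univ. Press, 1974.
\bibitem{OP} J. Oxtoby, V. Prasad, Homeomorphic measures in the Hilbert cube, Pacific J. Math. 77 (1978).
\bibitem{OU} J. Oxtoby, S. Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math. 42 (1941).
\bibitem{Ru} D. Ruelle, Statistical mechanics of a one-dimensional lattice gas, Comm. Math. Phys. 9 (1968).
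\bibitem{St} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. 36 (1965).
\bibitem{Wa} P. Walters, Regularity conditions and Bernoulli properties of equilibrium states and $g$-measures, J. London Math. Soc. 71 (2005).
\end{thebibliography}

\end{document}
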